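\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

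\title[Decay of Wannier functions from generic trial orbitals]
{Optimal decay of Wannier functions\\ from generic trial orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the localization dichotomy of Monaco,
Panati, Pisante and Teufel for gapped periodic systems in dimension $d\le3$.
Composite Wannier functions with finite moments of every order below two always
exist. A finite second moment can be achieved exactly when the Chern numbers
vanish, and any system of Wannier functions which achieves it is a limit of
exponentially localized ones. The proof combines one elementary estimate for the
Gram--Schmidt procedure, averaged over the trial vectors, with the adjustment of
a single phase. It uses no classification of vector bundles, no homotopy theory
and no density theorem for manifold-valued maps. The first assertion is obtained
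in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: localization, topology and trial orbitals}

The occupied states of a periodic insulator are spanned by the lattice translates
of finitely many orthonormal orbitals, the \emph{composite Wannier functions}
(CWFs). These depend on a choice of gauge, and the best decay that a gauge can
produce distinguishes ordinary insulators from Chern and Quantum Hall insulators.
The study of exponential decay began with Kohn \cite{Kohn}. Thouless
\cite{Thouless} connected its failure with the Hall current, and it was shown in
\cite{Panati,BPCMM} that for $d\le3$ the Chern numbers are the only obstruction.
Monaco, Panati, Pisante and Teufel \cite{MPPT} then located the exact threshold.

\medskip
\noindent\textbf{Localization--Topology Correspondence} \cite{MPPT}.
{\itshape A gapped periodic system in dimension $d\le3$ always has CWFs
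$w_1,\dots,w_m$ with $|x|^sw_a\in L^2(\R^d)$ for all $0\le s<1$. The following
three properties are equivalent:
\begin{enumerate}
\item[(a)] some system of CWFs has finite second moment;
\item[(b)] some system of CWFs is exponentially localized;
\item[(c)] the Chern numbers vanish.
\end{enumerate}
Every system as in {\rm(a)} is a limit, in $L^2(\R^d,(1+|x|^2)\di x)^m$, of
systems as in {\rm(b)}.}
\medskip

The implication (a)$\Rightarrow$(c) already has a short proof
\cite[\S7.3]{MPPT}. The weight of the theorem lies in its three existence
statements, which are treated in \cite{MPPT} by three different methods. The
moments below the threshold come from a frame built by parallel transport over
the skeleta of the Brillouin zone, smoothed along its seams and estimated near
its singular points and lines. The implication (c)$\Rightarrow$(b) is imported
from \cite{Panati}, where it rests on bundle theory and the Oka principle. The
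approximation statement in $d=3$ uses $\pi_2(U(m))=0$ and the density theorem of
Hang and Lin \cite{HangLin}.

Several of these points have been revisited. A constructive proof of
(c)$\Rightarrow$(b) is given in \cite{CMM}; see also \cite{GLS}, and \cite{Bols}
for non-periodic lattice models in $d=2$. For smooth Bloch functions, Becker, Tao
and Yang \cite{BTY1,BTY2} obtain the sharp \emph{pointwise} rates $|x|^{-2}$ in
$d=2$ and $|x|^{-5/2}$ in $d=3$, which are finer than the moment bounds considered
here. They split off $m-1$ trivial line bundles by transversality, and then use
the classification of line bundles, the equivalence of the topological and
analytic classifications, and oscillatory integrals.

In this paper we prove the whole Correspondence from one construction: project
$m$ generic trial vectors on the occupied space and apply the Gram--Schmidt
procedure. The last step of the procedure divides by the length of a vector with
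one free complex component, and the earlier steps by lengths of vectors with at
least two. Now
\begin{equation}\label{eq:idea}
|z|^{-p}\ \text{ is locally integrable on $\C$ for $p<2$, and on $\C^2$ for $p<4$.}
\end{equation}
Averaged over the trial vectors, the first fact gives the moments below the
threshold, with no need to know where the frame is singular. The second, with
$p=3$, shows that the first $m-1$ vectors have no singularities if $d\le3$, so
that only one phase remains to be adjusted. With $p=2$, it gives the
approximation statement. All maps are analytic from the outset wherever they are
defined, so no smoothing of frames is required. Beyond \eqref{eq:idea}, the tools
are Tonelli's theorem, Fourier series and the Poincar\'e lemma on a cube.

The ingredients have a history. Projecting trial orbitals is standard in
computations \cite{MV}. The link between zeros of a projected orbital and
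power-law tails is studied in \cite{LDLK}, and it is observed in
\cite{Supercell}, in two dimensions, that Gram--Schmidt confines the singularity
to the last orbital. Fixing a phase through Poisson's equation is also a known
device, see e.g.\ \cite{GTB,Zhang}. Averaging over the translates of a singular
retraction goes back to Federer and Fleming \cite{FF} and to Hardt and Lin
\cite{HL}; for its use in density problems see \cite{Haj,BPVS}. The lifting of
circle-valued $H^1$ maps is due to Bethuel and Zheng \cite{BZ}, and the abelian
and simply connected parts of a gauge group are treated separately in
\cite[App.~B]{CR}. Our passage to periodic projectors is that of \cite{CHN}. Our
proof of (a)$\Rightarrow$(c) is that of \cite[\S7.3]{MPPT}, where the idea is
traced to a discussion with H.~Cornean. The contribution of the present paper is
to derive all three existence statements from the single explicit
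Lemma~\ref{lem:GS}. None of the results quoted above is assumed.

The paper is organized as follows. Section~\ref{sec:results} states the results
for abstract families of projectors, and Section~\ref{sec:Wannier} translates
them to Wannier functions. Section~\ref{sec:reduction} contains the reduction to
the periodic case and the Gram--Schmidt estimates. The two main theorems are
proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Assumptions and general results}\label{sec:results}

\subsection{Projectors, Chern numbers and Bloch frames}

Let $\Hi$ be a separable complex Hilbert space, with scalar product linear in the
second entry. For $X=(x_1,\dots,x_m)\in\Hi^m$ we put $|X|^2=\sum_a\norm{x_a}^2$.
We also regard $X$ as the operator $\C^m\to\Hi$ with columns $x_a$. We use linear
coordinates in which the lattice of periods is $\Lambda=2\pi\Z^d$, denote the
standard basis by $e_1,\dots,e_d$, and set $\T^d=\R^d/\Lambda$. \emph{Analytic}
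always means real-analytic.

\begin{assumption}\label{ass}
The orthogonal projectors $P(k)$, $k\in\R^d$, on $\Hi$ have finite rank $m\ge1$,
depend analytically on $k$ in the operator norm, and satisfy
\[
P(k+\lambda)=\tau_\lambda P(k)\tau_\lambda^{-1},\qquad k\in\R^d,\ \lambda\in\Lambda,
\]
for a unitary representation $\tau$ of $\Lambda$ on $\Hi$.
\end{assumption}

\begin{dfn}
The \emph{Berry curvature} $\Omega=\sum_{i<j}\Omega_{ij}\,\di k_i\wedge\di k_j$
and the \emph{Chern numbers} of $P$ are given by
\[
\Omega_{ij}=-\iu\Tr\big(P[\partial_iP,\partial_jP]\big),\qquad
c_1(P)_{ij}=\frac1{2\pi}\int_{[-\pi,\pi]^2}\Omega_{ij}\,\di k_i\,\di k_j\quad(i<j),
\]
where the remaining coordinates are set to zero in the integral. We call $P$
\emph{Chern trivial} if all its Chern numbers vanish.
\end{dfn}

\begin{dfn}
A \emph{frame} on an open set $O\subset\R^d$ is a measurable map
$\Phi=(\phi_1,\dots,\phi_m)\colon O\to\Hi^m$ such that $\Phi(k)$ is an orthonormal
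basis of $\Ran P(k)$ for a.e.\ $k$. A \emph{Bloch frame} is a frame on $\R^d$ with
$\Phi(k+\lambda)=\tau_\lambda\Phi(k)$ for all $\lambda\in\Lambda$. It is
\emph{$H^s$-regular} if it belongs to $H^s_{\rm loc}(\R^d,\Hi^m)$.
\end{dfn}

Recall that a periodic Hilbert-space-valued function $f$ is in $H^s_{\rm loc}$ if
and only if $\sum_\gamma(1+|\gamma|^2)^s\|\widehat f_\gamma\|^2<\infty$, and is
analytic if and only if its Fourier coefficients $\widehat f_\gamma$ decay
exponentially. Multiplication by a smooth operator-valued function is continuous
on $H^s_{\rm loc}$.

\subsection{Main results}

The next two statements contain Theorems 2.4 and 2.5 of \cite{MPPT}.

\begin{thm}\label{thm:A}
Let $P$ satisfy Assumption~\ref{ass}, in any dimension $d$. Then $P$ has a Bloch
frame which is $H^s$-regular for all $s<1$. If $d\le3$, its first $m-1$ vectors
can be chosen analytic.
\end{thm}

\begin{thm}\label{thm:B}
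Let $P$ satisfy Assumption~\ref{ass}, with $d\le3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $P$ has an $H^1$-regular Bloch frame;
\item[(b)] $P$ has an analytic Bloch frame;
\item[(c)] $P$ is Chern trivial.
\end{enumerate}
Moreover, every $H^1$-regular Bloch frame is the limit in
$H^1_{\rm loc}(\R^d,\Hi^m)$ of a sequence of analytic Bloch frames for $P$.
\end{thm}

\begin{rmk}[Triviality of the Bloch bundle]
The Bloch bundle is trivial precisely when a continuous Bloch frame exists. This
too is equivalent to (b). Indeed, after the reduction of
Section~\ref{sec:periodic}, one can approximate a continuous Bloch frame
uniformly by a trigonometric polynomial, apply $P(k)$ and orthonormalize.
\end{rmk}

\section{Application to composite Wannier functions}\label{sec:Wannier}

We adopt the setting of \cite[\S3]{MPPT}. The operator
$H=\frac12(-\iu\nabla-A)^2+V$ on $L^2(\R^d)$ commutes with a unitary
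representation $\gamma\mapsto T_\gamma$ of a lattice $\Gamma$ by ordinary or
magnetic translations. (For a rational magnetic flux, $\Gamma$ is the magnetic
sublattice.) In particular $|T_\gamma w(x)|=|w(x-\gamma)|$. Let $Y$ be a bounded
unit cell of $\Gamma$ and $\Hi=L^2(Y)$. For $\lambda$ in the dual lattice
$\Lambda$, let $\tau_\lambda$ be multiplication by $\eu^{-\iu\lambda\cdot y}$.
The Bloch--Floquet transform
\begin{equation}\label{eq:BF}
(\U w)(k,y)=\eu^{-\iu k\cdot y}\sum_{\gamma\in\Gamma}\eu^{\iu k\cdot\gamma}\,(T_\gamma w)(y),
\qquad y\in Y,
\end{equation}
maps $L^2(\R^d)$ unitarily onto the space of $\phi\in L^2_{\rm loc}(\R^d,\Hi)$
with $\phi(k+\lambda)=\tau_\lambda\phi(k)$. It decomposes $H$ into
$\tau$-covariant fibers $H(k)$.

As in \cite{MPPT}, we assume that the $H(k)$ form an analytic family in the sense
of Kato with compact resolvent, and we select $m$ bands separated by a gap from
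the rest of the spectrum. Their spectral projector $P_*(k)$ is the integral of
the resolvent over a locally constant contour, so it satisfies
Assumption~\ref{ass}. A \emph{system of CWFs} is a tuple $w_a=\U^{-1}\phi_a$,
$1\le a\le m$, where $\Phi$ is a Bloch frame for $P_*$. Since
$\U T_\gamma w_a=\eu^{-\iu k\cdot\gamma}\phi_a$, the functions
$w_{a,\gamma}=T_\gamma w_a$ form an orthonormal basis of $\U^{-1}\Ran P_*$. We
write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{thm}[{\cite[Theorem 3.5]{MPPT}}]\label{thm:W}
Let $d\le3$. There is a system of CWFs with
$\langle x\rangle^sw_{a,\gamma}\in L^2(\R^d)$ for all $s<1$ and all $a,\gamma$.
The following are equivalent:
\begin{enumerate}
\item[(a)] for some system of CWFs, $\langle x\rangle w_{a,\gamma}\in L^2(\R^d)$
for all $a,\gamma$;
\item[(b)] for some system of CWFs and some $\beta>0$,
$\eu^{\beta|x|}w_{a,\gamma}\in L^2(\R^d)$ for all $a,\gamma$;
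\item[(c)] $P_*$ is Chern trivial.
\end{enumerate}
For every system $w$ as in {\rm(a)} there are systems $w^{(n)}$ as in {\rm(b)}
with
\begin{equation}\label{eq:conv}
\sup_{a,\gamma}\big\|\langle x-\gamma\rangle\big(w^{(n)}_{a,\gamma}-w_{a,\gamma}\big)\big\|_{L^2}
\longrightarrow0 .
\end{equation}
In particular $w^{(n)}_{a,\gamma}\to w_{a,\gamma}$ in
$L^2(\R^d,\langle x\rangle^2\di x)$ for all $a,\gamma$.\footnote{The uniformity in
$\gamma$ stated in \cite{MPPT} has to be understood as in \eqref{eq:conv}, with
the weight centered at $\gamma$. Indeed
$\sup_\gamma\|\langle x\rangle T_\gamma f\|_{L^2}=\infty$ for every $f\ne0$.}
\end{thm}

\begin{proof}
By \eqref{eq:BF}, the $\gamma$-th Fourier coefficient of the periodic function
$k\mapsto\eu^{\iu k\cdot y}(\U w)(k)$ has norm $\norm{w}_{L^2(Y-\gamma)}$. On
$Y-\gamma$, the weights $\langle x\rangle^s$ and $\eu^{\beta|x|}$ are comparable
to their values at $\gamma$, uniformly in $\gamma$. Hence, for $s\ge0$,
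$\langle x\rangle^sw\in L^2$ if and only if $\U w\in H^s_{\rm loc}$, and the
corresponding notions of convergence agree. Likewise, $\eu^{\beta|x|}w\in L^2$
for some $\beta>0$ if and only if $\U w$ is analytic. These weighted spaces are
invariant under $T_\gamma$, and the norm in \eqref{eq:conv} does not depend on
$\gamma$. The statement is therefore a translation of Theorems~\ref{thm:A}
and~\ref{thm:B}.
\end{proof}

The same proof applies to tight-binding models, where $Y$ is a finite set.

\section{Reduction of the problem}\label{sec:reduction}

\subsection{From covariant to periodic projectors}\label{sec:periodic}

By the spectral theorem, the commuting unitaries $\tau_{2\pi e_j}$ can be written
as $\eu^{-2\pi\iu M_j}$ with commuting bounded self-adjoint operators $M_j$. The
unitaries $W(k)=\exp(\iu\sum_jk_jM_j)$ are analytic in $k$ and satisfy
$W(k+\lambda)\tau_\lambda=W(k)$. Thus $\widetilde P=WPW^{-1}$ is analytic and
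periodic, and $\Phi\mapsto W\Phi$ is a bijection from the Bloch frames of $P$
onto the periodic frames of $\widetilde P$. In both directions it preserves
analyticity of each vector, $H^s$-regularity and $H^1_{\rm loc}$-convergence. We
check in Section~\ref{sec:Berry} that $P$ and $\widetilde P$ have the same Chern
numbers. Except in that verification, \emph{we assume from now on that $\tau$ is
trivial}, so that $P$ and its Bloch frames are defined on $\T^d$.

\subsection{The Gram--Schmidt estimate}

For $X=(x_1,\dots,x_m)\in\Hi^m$ set $D_0(X)=1$ and
\[
r_a(X)=\dist\big(x_a,\Span\{x_1,\dots,x_{a-1}\}\big),\qquad
D_a(X)=r_1(X)\cdots r_a(X).
\]
Since $D_a(X)=\norm{x_1\wedge\dots\wedge x_a}$, the function $D_a$ is Lipschitz on
bounded sets. On the open set $\{D_a>0\}$, the first $a$ Gram--Schmidt vectors
\[
\xi_b=\frac{y_b}{r_b},\qquad y_b=x_b-\sum_{c<b}\langle\xi_c,x_b\rangle\,\xi_c,
\qquad b\le a,
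\]
are well defined and analytic functions of $X$, and $\norm{y_b}=r_b$.

\begin{lemma}\label{lem:GS}
Let $1\le a\le m$ and $R>0$.
\begin{enumerate}
\item[(i)] There is $C=C(m,R)$ such that, if $|X|,|X'|\le R$ and
$D_a(X),D_a(X')>0$,
\[
\norm{\xi_b(X)-\xi_b(X')}\le C\,\frac{|X-X'|}{D_a(X)}\qquad\text{for all }b\le a.
\]
\item[(ii)] If $\Hi=\C^m$ and $0<p<2(m-a+1)$, then
$\displaystyle\int_{|X|\le R}D_a(X)^{-p}\,\di X<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We argue by induction on $a$, noting that all $r_b\le R$. For $b<a$ the claim
follows from the induction hypothesis and $D_a\le RD_{a-1}$. The induction
hypothesis and $D_{a-1}\le R^{a-1}$ also give
$\norm{y_a(X)-y_a(X')}\le C|X-X'|/D_{a-1}(X)$; for $a=1$ this is trivial. The case
$b=a$ now follows from
\[
\norm{\frac{y}{\norm y}-\frac{y'}{\norm{y'}}}\le\frac{2\norm{y-y'}}{\norm y}.
\]

(ii) Let $b\le a$ and fix $x_1,\dots,x_{b-1}$. Then $r_b$ is the length of the
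orthogonal projection of $x_b$ on a subspace of real dimension at least
$2(m-b+1)>p$. So $\int_{\norm{x_b}\le R}r_b^{-p}\,\di x_b$ is bounded
independently of $x_1,\dots,x_{b-1}$. Now integrate $(r_1\cdots r_a)^{-p}$ over
$x_m,x_{m-1},\dots,x_1$, in this order.
\end{proof}

\subsection{Generic trial vectors}

By compactness there are $q_1,\dots,q_N\in\T^d$ such that every $k$ satisfies
$\norm{P(k)-P(q_\nu)}\le\frac12$ for some $\nu$. The trial vectors will be taken
from the finite-dimensional space
\[
E=\Ran P(q_1)+\dots+\Ran P(q_N),
\]
equipped with Lebesgue measure.

\begin{lemma}\label{lem:generic}
Let $F\colon\T^d\to\Hi^m$ be analytic. For almost every $G\in E^m$, the map
$X(k)=P(k)\big(F(k)+G\big)$ has the following properties:
\begin{enumerate}
\item[(i)] $\int_{\T^d}D_a(X(k))^{-p}\,\di k<\infty$ for all $1\le a\le m$ and
$0<p<2(m-a+1)$;
\item[(ii)] if $d\le3$, then $D_{m-1}(X(k))>0$ for every $k\in\T^d$.
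\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $a$, $p$ and $R>0$, and let $|G|\le R$. Given $k$, choose $\nu$ as above
and put $E'=\Ran P(q_\nu)$. For $v\in E'$ we have $\norm{P(k)v}\ge\frac12\norm v$.
Thus $P(k)$ maps $E'$ bijectively onto $\Ran P(k)$ and shrinks distances at most
by a factor $2$. Split $G=G'+G''$, with the entries of $G'$ in $E'$ and those of
$G''$ in $E\ominus E'$. Then $P(k)(F(k)+G'')=P(k)Z$ for some $Z\in(E')^m$ which is
independent of $G'$ and satisfies $|Z|\le2(\max|F|+R)$. Consequently
\[
D_a(X(k))=D_a\big(P(k)(Z+G')\big)\ge2^{-a}D_a(Z+G').
\]
Since $E'$ is isometric to $\C^m$, Lemma~\ref{lem:GS}(ii) bounds
$\int_{|G'|\le R}D_a(X(k))^{-p}\,\di G'$ uniformly in $G''$ and $k$. Integrating
over $G''$ and then over $k$, we get
\[
\int_{\T^d}\int_{|G|\le R}D_a(X(k))^{-p}\,\di G\,\di k<\infty .
\]
By Tonelli's theorem the integral over $k$ is finite for almost every $G$. It
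suffices to consider integer $R$ and rational $p$, so one null set serves for all
$a$ and $p$.

(ii) We may assume $m\ge2$. By (i), $D_{m-1}(X(k))^{-3}$ is integrable. If
$D_{m-1}(X(k_0))=0$, then $D_{m-1}(X(k))\le C|k-k_0|$ by Lipschitz continuity.
This is impossible, because $|k-k_0|^{-3}$ is not integrable near $k_0$ when
$d\le3$.
\end{proof}

Part (ii) is the only place in the paper where the restriction $d\le3$ is needed.

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof1}

Take $F=0$ and $G$ as in Lemma~\ref{lem:generic}, and set
\[
X(k)=P(k)G,\qquad \phi_a(k)=\xi_a(X(k)),\quad 1\le a\le m .
\]
By Lemma~\ref{lem:generic}(i), $D_m(X(k))>0$ almost everywhere, so $\Phi$ is a
Bloch frame. If $d\le3$, then $\phi_1,\dots,\phi_{m-1}$ are analytic on all of
$\T^d$ by Lemma~\ref{lem:generic}(ii).

Let $0<s<1$ and choose $p\in(2s,2)$. Since $\Phi$ is bounded and $X$ is Lipschitz,
Lemma~\ref{lem:GS}(i) gives, for every $h\in\R^d$ and a.e.\ $k$,
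\[
|\Phi(k+h)-\Phi(k)|^2\le C\,|\Phi(k+h)-\Phi(k)|^p\le C'\,|h|^p\,D_m(X(k))^{-p}.
\]
The right-hand side is integrable in $k$ by Lemma~\ref{lem:generic}(i). Hence, by
Parseval's identity,
\[
\sum_{\gamma\in\Z^d}|\eu^{\iu\gamma\cdot h}-1|^2\,|\widehat\Phi_\gamma|^2\le C''|h|^p .
\]
Multiply by $|h|^{-d-2s}$ and integrate over $|h|\le1$. The right-hand side gives
a finite number because $p>2s$. On the left, for $\gamma\neq0$, rotation and
scaling give
\[
\int_{|h|\le1}\frac{|\eu^{\iu\gamma\cdot h}-1|^2}{|h|^{d+2s}}\,\di h
=|\gamma|^{2s}\int_{|h|\le|\gamma|}\frac{|\eu^{\iu h_1}-1|^2}{|h|^{d+2s}}\,\di h
\ge c\,|\gamma|^{2s}
\]
with $c>0$ independent of $\gamma$. Therefore
$\sum_\gamma|\gamma|^{2s}|\widehat\Phi_\gamma|^2<\infty$, and $\Phi$ is
$H^s$-regular. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:proof2}

\subsection{Berry connection and Berry curvature}\label{sec:Berry}

The \emph{Berry connection} of a frame $\Phi\in H^1_{\rm loc}(O,\Hi^m)$ is the
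real $1$-form
\[
\A=-\iu\Tr(\Phi^*\di\Phi)=-\iu\sum_a\langle\phi_a,\di\phi_a\rangle ,
\]
whose coefficients are in $L^2_{\rm loc}(O)$.

\begin{lemma}\label{lem:Berry}
For every such frame, $\di\A=\Omega$ in the sense of distributions on $O$.
\end{lemma}

\begin{proof}
The identity
\begin{equation}\label{eq:curl}
\partial_i\Tr(\Phi^*\partial_j\Phi)-\partial_j\Tr(\Phi^*\partial_i\Phi)
=\Tr(\partial_i\Phi^*\,\partial_j\Phi-\partial_j\Phi^*\,\partial_i\Phi)
\end{equation}
holds for all smooth maps into $\Hi^m$, hence by mollification for all
$H^1_{\rm loc}$ maps. If $\Phi$ is a frame, differentiating $P\Phi=\Phi$ gives
$(\partial_jP)\Phi=(1-P)\partial_j\Phi$. Differentiating $\Phi^*\Phi=1$ shows that
$B_j=\Phi^*\partial_j\Phi$ is anti-Hermitian. Since $P=\Phi\Phi^*$, we obtain
almost everywhere
\[
\Tr(P\,\partial_iP\,\partial_jP)=\Tr\big(\partial_i\Phi^*(1-P)\partial_j\Phi\big)
=\Tr(\partial_i\Phi^*\,\partial_j\Phi)+\Tr(B_iB_j).
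\]
The last term is symmetric in $i,j$. So the right-hand side of \eqref{eq:curl}
equals $\iu\,\Omega_{ij}$.
\end{proof}

Near any point $k_0$ there is an analytic frame, obtained by orthonormalizing the
image under $P(k)$ of a basis of $\Ran P(k_0)$. By the lemma, the periodic form
$\Omega$ is therefore real, analytic and closed:
\begin{equation}\label{eq:closed}
\partial_l\Omega_{ij}=\partial_i\Omega_{lj}-\partial_j\Omega_{li}.
\end{equation}
It follows that $\int_{[-\pi,\pi]^2}\Omega_{ij}\,\di k_i\,\di k_j$ does not depend
on the remaining coordinates. Thus
\begin{equation}\label{eq:mean}
P\text{ is Chern trivial}\iff\text{every }\Omega_{ij}\text{ has mean zero on }\T^d .
\end{equation}

We can now complete the reduction of Section~\ref{sec:periodic}, since
Lemma~\ref{lem:Berry} is local and does not use periodicity. Passing from a local
frame $\Phi$ of $P$ to the frame $W\Phi$ of $\widetilde P$ adds
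$\sum_j\Tr(PM_j)\,\di k_j$ to $\A$. This form is periodic, because $M_j$ commutes
with $\tau$. The two curvatures differ by its differential, so the Chern numbers
agree.

\subsection{Equivalence of the three conditions}

The implication (b)$\Rightarrow$(a) is obvious. If (a) holds, then by
Lemma~\ref{lem:Berry} each $\Omega_{ij}$ is a sum of derivatives of periodic $L^2$
functions. Its mean is zero, and (c) follows from \eqref{eq:mean}.

Assume (c). By \eqref{eq:mean} we may define
\[
\A_0=\sum_{j,l}\partial_l\Delta^{-1}\Omega_{lj}\,\di k_j ,
\]
where $\Delta^{-1}$ divides the $\gamma$-th Fourier coefficient by $-|\gamma|^2$,
$\gamma\ne0$. This form is real, periodic and analytic. By \eqref{eq:closed},
$\di\A_0=\Omega$.

Let $\phi_1,\dots,\phi_{m-1}$ be the analytic periodic vectors of
Theorem~\ref{thm:A}. Then
\[
L=P-\sum_{a<m}|\phi_a\rangle\langle\phi_a|
\]
is an analytic periodic projector of rank one. We need an analytic periodic unit
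vector in its range.

Let $Q=(-2\pi,2\pi)^d$ and $0\ne u_0\in\Ran L(0)$. The projector $L(k)$ is
injective on $\Ran L(k')$ whenever $\norm{L(k)-L(k')}<1$. So for large $n$ the
vector
\[
L(k)\,L\big(\tfrac{n-1}{n}k\big)\cdots L\big(\tfrac1nk\big)\,u_0
\]
is non-zero for all $k\in Q$. Its normalization $u(k)$ completes
$\phi_1,\dots,\phi_{m-1}$ to an analytic frame on $Q$. The Berry connection $\A$
of this frame satisfies $\di(\A-\A_0)=0$. By the Poincar\'e lemma,
$\A-\A_0=\di\theta$ for a real-valued analytic function $\theta$ on $Q$.
Replacing $u$ by $\eu^{-\iu\theta}u$, we achieve $\A=\A_0$. In particular
\[
\langle u,\di u\rangle=\iu\A_0-\sum_{a<m}\langle\phi_a,\di\phi_a\rangle
\]
is now the restriction to $Q$ of a periodic form.

Since $L$ is periodic and has rank one, on the box $Q\cap(Q-2\pi e_j)$ we have
$u(k+2\pi e_j)=z_j(k)u(k)$ with $z_j$ analytic and $|z_j|=1$. The periodicity of
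$\langle u,\di u\rangle$ gives $\overline{z_j}\,\di z_j=0$. Hence
$z_j=\eu^{2\pi\iu t_j}$ for a constant $t_j\in\R$. The vector
$\phi_m(k)=\eu^{-\iu t\cdot k}u(k)$ then takes equal values at points of $Q$
which are congruent modulo $\Lambda$. It therefore extends to an analytic
periodic function, and (b) is proved.

\subsection{Approximation by analytic frames}

Let $\Phi$ be an $H^1$-regular Bloch frame. We have just shown that an analytic
Bloch frame $\Psi$ exists. Then $\Phi=\Psi U$ with
$U=\Psi^*\Phi\in H^1(\T^d,U(m))$. If analytic maps $U_n\colon\T^d\to U(m)$
converge to $U$ in $H^1$, then the analytic Bloch frames $\Psi U_n$ converge to
$\Phi$ in $H^1$. The following proposition thus completes the proof of
Theorem~\ref{thm:B}.

\begin{prop}
For $d\le3$, analytic maps $\T^d\to U(m)$ are dense in $H^1(\T^d,U(m))$.
\end{prop}

\begin{proof}
Write $U=S\diag(1,\dots,1,\delta)$, where $\delta=\det U\in H^1(\T^d,U(1))$ and
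$S\in H^1(\T^d,SU(m))$. Multiplication of unitary-valued maps is continuous in
$H^1$, by the Leibniz rule and dominated convergence. So we may approximate
$\delta$ and $S$ separately.

\smallskip
\emph{Step 1: the determinant.} By Lemma~\ref{lem:Berry} with $\Hi=\C$ and $P=1$,
the real $L^2$ form $-\iu\,\overline\delta\,\di\delta$ is closed. This means that
its $\gamma$-th Fourier coefficient is parallel to $\gamma$ for all $\gamma\ne0$.
Hence
\[
-\iu\,\overline\delta\,\di\delta=t\cdot\di k+\di\theta,
\qquad t\in\R^d,\quad\theta\in H^1(\T^d,\R).
\]
Then $\delta\,\eu^{-\iu\theta}\eu^{-\iu t\cdot k}$ has zero gradient on $\R^d$. So
the periodic function $\chi=\delta\,\eu^{-\iu\theta}$ is a constant multiple of
$\eu^{\iu t\cdot k}$, and in particular analytic. If $\theta_n$ are the Fej\'er
means of $\theta$, the analytic maps $\chi\,\eu^{\iu\theta_n}$ converge to
$\delta$ in $H^1$, by the chain rule and dominated convergence.

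\smallskip
\emph{Step 2: a retraction onto $SU(m)$.} We may assume $m\ge2$. For an $m\times m$
matrix $X$ with $D_{m-1}(X)>0$, let $\Pi(X)$ be the unique element of $SU(m)$
whose first columns are $\xi_1(X),\dots,\xi_{m-1}(X)$. Its last column consists
of the complex conjugates of the cofactors formed from these columns. Thus $\Pi$
is analytic and is the identity on $SU(m)$. By Lemma~\ref{lem:GS}(i), its
differential satisfies
\begin{equation}\label{eq:dPi}
\norm{\Pi'(X)}\le\frac{C}{D_{m-1}(X)}\qquad\text{for }|X|\le\sqrt m+1 .
\end{equation}
Fix $\eps_0\in(0,1)$ so small that $D_{m-1}>0$ on the closed
$2\eps_0$-neighborhood $K$ of $SU(m)$. The derivatives $\Pi'$ and $\Pi''$ are
bounded on the compact set $K$.

\smallskip
\emph{Step 3: averaging.} The Fej\'er means $S_n$ of $S$ are trigonometric
polynomials with $|S_n|\le\sqrt m$ and $S_n\to S$ in $H^1$. Fix
$\eps\in(0,\eps_0)$ and let
\[
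Z_n=\{k\in\T^d:\ |S_n(k)-S(k)|>\eps\}.
\]
The measure of $Z_n$ tends to zero and $\nabla S_n\to\nabla S$ in $L^2$, so
\[
\eta_n:=\int_{Z_n}\big(1+|\nabla S|^2+|\nabla S_n|^2\big)\,\di k\longrightarrow0 .
\]
Apply Lemma~\ref{lem:generic}(ii) with $\Hi=E=\C^m$, $P=1$ and $F=S_n$. It shows
that, for almost every matrix $G$, the map $\Pi(S_n+G)$ is defined and analytic
on all of $\T^d$. By \eqref{eq:dPi}, Tonelli's theorem and Lemma~\ref{lem:GS}(ii)
with $a=m-1$ and $p=2$,
\[
\int_{|G|\le\eps}\int_{Z_n}\big|\nabla[\Pi(S_n+G)]\big|^2\,\di k\,\di G
\le C\int_{Z_n}|\nabla S_n|^2\int_{|G|\le\eps}\frac{\di G}{D_{m-1}(S_n+G)^2}\,\di k
\le C'\eta_n .
\]
We can therefore choose $G_n$ with $|G_n|\le\eps$ such that $R_n=\Pi(S_n+G_n)$ is
an analytic map $\T^d\to SU(m)$ and $\int_{Z_n}|\nabla R_n|^2\le C_\eps\eta_n$,
with $C_\eps$ independent of $n$. As $|R_n|=|S|=\sqrt m$, it follows that
\begin{equation}\label{eq:bad}
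\int_{Z_n}\big(|R_n-S|^2+|\nabla R_n-\nabla S|^2\big)\,\di k\longrightarrow0 .
\end{equation}

Outside $Z_n$, the segment from $S(k)$ to $S_n(k)+G_n$ has length at most $2\eps$
and lies in $K$. Moreover $S=\Pi(S)$, so $\nabla S=\Pi'(S)\nabla S$ by the chain
rule. Hence, almost everywhere outside $Z_n$, we have $|R_n-S|\le C\eps$ and
\[
|\nabla R_n-\nabla S|=\big|\Pi'(S_n+G_n)\nabla S_n-\Pi'(S)\nabla S\big|
\le C|\nabla S_n-\nabla S|+C\eps|\nabla S| ,
\]
with $C$ independent of $n$ and $\eps$. Together with \eqref{eq:bad}, this yields
\[
\limsup_{n\to\infty}\norm{R_n-S}_{H^1}\le C\eps\,\big(1+\norm{\nabla S}_{L^2}\big).
\]
Since $\eps$ is arbitrarily small, $S$ is an $H^1$-limit of analytic
$SU(m)$-valued maps.
\end{proof}

\end{document}
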